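\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\var}{var}
\newcommand\M{\mathrm M}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathcal D}
\newcommand\dd{\,\mathrm d}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\title{Optimal bounds for the second derivative of the uncentered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weigt showed that on the real line $\|f''\|_1$ does not control the second derivative of the uncentered Hardy--Littlewood maximal function of $f$. We find the exact substitute. For compactly supported $f$, the second derivative of the maximal function is a finite measure whenever $f''\in L(\log L)^{1/2}$, and no larger Orlicz class has this property. For the Laplacian in dimensions $d\geq2$ the optimal exponent of the logarithm is $1$, and on the integers a full logarithm is lost as well. For radially decreasing functions we prove the $L^1$ bound for the Hessian in every dimension.
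\end{abstract}

\section{Introduction}

\subsection{Background}

\subsubsection{First derivatives}
Write $\av fB$ for the average of $f$ over $B$. The uncentered maximal function of $f\in L^1_{\rm loc}(\R^d)$ is
\[
\M f(x)=\sup_{B\ni x}\av fB,
\]
where $B$ ranges over closed balls. As in \cite{We} we average $f$ rather than $|f|$, so this is the classical operator when $f\geq0$.

Kinnunen \cite{Ki} proved $\|\nabla\M f\|_p\lesssim\|\nabla f\|_p$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked about $p=1$. On the line the endpoint bound is due to Tanaka \cite{Ta}, with the best constant found in \cite{AP}, and to Kurka \cite{Ku} for the centered operator. In higher dimensions Luiro \cite{Lu2} treated radial functions. The centered problem was recently solved in the plane \cite{OA} and then in all dimensions \cite{Lo}.

\subsubsection{Second derivatives}
Maximal functions of smooth functions can have corners, so the most one can ask of $(\M f)''$ is that it be a measure. The natural inequality is
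\begin{equation}\label{eq_L1}
\var((\M f)')\leq C\var(f').
\end{equation}
Temur \cite{Te} proved its discrete version for characteristic functions; see \cite{LMPW,LMP} for recent sharp derivative inequalities. Weigt \cite{We} showed that \eqref{eq_L1} holds for functions which are even and nonincreasing on $(0,\infty)$, and that it fails in general, even for functions with a single local maximum.

This leaves the question of what does control $(\M f)''$ for an arbitrary function. Translating the optimal interval gives $(\M f)''\geq-\M|f''|$, so $f''\in L\log L$ is enough locally. We show that on the line the truth lies exactly halfway between $L^1$ and $L\log L$.

\subsection{Definitions}

Let $\D$ be the Hessian $D^2$ or the Laplacian $\Delta$. For an open set $\Omega$ we denote by $|\D u|(\Omega)$ the total mass of the distribution $\D u$ on $\Omega$, with the value $\infty$ if it is not a finite measure. This quantity is lower semicontinuous under $L^1_{\rm loc}$ convergence, and on the line $|u''|(\R)=\var(u')$. For $g$ supported in a ball $I$ and $\gamma\geq0$ put
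\[
[g]_\gamma=\int_I|g|\,\log^\gamma\Bigl(e+\frac{|g|}{\av{|g|}I}\Bigr).
\]
This is the scale invariant size of $g$ in $L(\log L)^\gamma(I)$. We write $t_\pm=\max\{\pm t,0\}$. Unless stated otherwise, constants depend only on the dimension.

\subsection{Main results}

\subsubsection{The line}

\begin{theorem}\label{thm_main}
There is a $C>0$ such that for every bounded interval $I$ and every $f\in C^1(\R)$ whose derivative is absolutely continuous and vanishes outside $I$ we have
\[
\var((\M f)')\leq C\,[f'']_{1/2}.
\]
\end{theorem}

Nothing is assumed about the shape of $f$ or the number of its local maxima. The growth condition cannot be weakened, not even along a sequence of heights.

\begin{theorem}\label{thm_sharp}
Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing with $\liminf_{t\to\infty}\varphi(t)/\sqrt{\log t}=0$. Then there is a compactly supported $f\geq0$ in $W^{2,1}(\R)$ with
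\[
\int|f''|\,\varphi(|f''|)<\infty\qquad\text{and}\qquad\var((\M f)')=\infty .
\]
\end{theorem}

The exponent has the following origin. If the optimal interval at $x$ is $[a,x]$, then $|(\M f)'(x)|$ is attracted to an equilibrium of size roughly $\sqrt{f'(a)|f'(x)|}$ when $f'(a)$ is the smaller slope. This square root was discovered in \cite{We} and drives the counterexample there. We turn it into an upper bound. Above a threshold the equilibrium is a Lipschitz function of the two slopes, and $(\M f)'$ oscillates no more than the equilibrium does. Below the threshold $(\M f)'$ can only change slowly in $\log(x-a)$. Balancing the two regimes costs half a logarithm. A nesting property of optimal intervals ensures that the different local maxima of $f$ do not use the same part of $f''$.

\subsubsection{Higher dimensions}

\begin{theorem}\label{thm_higher}
Let $d\geq1$ and let $I$ be the open unit ball.
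\begin{enumerate}
\item For $\D\in\{D^2,\Delta\}$ and $f\in C_c^\infty(I)$ we have $|\D\M f|(I)\leq C[\D f]_1$.
\item For every large $N$ there is an $f\geq0$ in $C_c^\infty(I)$ with
\[
\|D^2f\|_1\leq1,\qquad\|D^2f\|_\infty\leq2^N,\qquad|D^2\M f|(I)\geq c\sqrt N .
\]
\item If $d\geq2$, then for every large $N$ there is an $f\geq0$ in $C_c^\infty(I)$ with
\[
\|\Delta f\|_1\leq1,\qquad\|\Delta f\|_\infty\leq2^N,\qquad|\Delta\M f|(I)\geq cN .
\]
\end{enumerate}
\end{theorem}

The functions in (ii) and (iii) satisfy $[\D f]_\gamma\lesssim N^\gamma$. Hence the smallest exponent $\gamma$ for which
\[
|\Delta\M f|(I)\leq C[\Delta f]_\gamma
\]
holds is $1/2$ for $d=1$ and $1$ for every $d\geq2$. For the Hessian in dimensions $d\geq2$ our answer is incomplete. We show that the $L^1$ bound fails, but we only locate the critical exponent in $[1/2,1]$.

\begin{question}
Does $|D^2\M f|(I)\leq C[D^2f]_{1/2}$ hold for $d\geq2$?
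\end{question}

For radially decreasing functions no logarithm is needed. The case $d=1$ of the next result is \cite[Theorem~1.2]{We}, which thereby receives a much shorter proof.

\begin{theorem}\label{thm_radial}
If $f\in L^1_{\rm loc}(\R^d)$ is radial and nonincreasing in $|x|$, then $|D^2\M f|(\R^d)\leq C|D^2f|(\R^d)$.
\end{theorem}

\begin{remark}
It is asked in \cite[Question~1.3]{We} whether this holds in $L^p(\R)$ for some $p>1$. It does not. Let $f\in C_c^\infty(\R)$ be even and nonincreasing on $(0,\infty)$, with $f(0)>1$ and $f=1$ on $[1,2]$. There is an $x>2$ with $\M f(x)=1$, and then $f(x)<1$. The integral $\int_a^x(f-1)$ is maximal for all $a\in[-2,-1]$, so $[-1,x]$ and $[-2,x]$ are both optimal. The functions $y\mapsto\av f{[-1,y]}$ and $y\mapsto\av f{[-2,y]}$ touch $\M f$ from below at $x$ with different slopes. Thus $\M f$ is not differentiable at $x$.
\end{remark}

\subsubsection{The integers}
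For $f:\Z\to\R$ define $\M f$ using intervals of integers and put $f''(k)=f(k+1)-2f(k)+f(k-1)$. Neither Theorem~\ref{thm_main} nor Theorem~\ref{thm_radial} carries over.

\begin{theorem}\label{thm_discrete}
For large $n$, the best constant in $\|(\M f)''\|_{\ell^1}\leq C_n\|f''\|_{\ell^1}$ for functions supported in $[-n,n]$ is comparable to $\log n$. This order is attained by $f(k)=(n-|k|)_+$.
\end{theorem}

We prove a weighted estimate for piecewise quadratic functions in Section~\ref{sec_quadratic} and deduce Theorem~\ref{thm_main} in Section~\ref{sec_approx}. Section~\ref{sec_upper} contains the other upper bounds and Section~\ref{sec_counter} the examples. Throughout, we obtain derivatives of $\M f$ by perturbing an optimal ball, as in \cite{Lu1}.

\section{Proof for piecewise quadratic functions}\label{sec_quadratic}

In this section $f\in C^1(\R)$ is piecewise quadratic with finitely many pieces, and $f'=0$ outside $I$. Let $\mu$ be the measure $|f''|\dd x$. Let $\mathcal J$ be the finite family of components of $\{f'<0\}$, and denote the left endpoint of $J\in\mathcal J$ by $z_J$. Define
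\[
W(y)=1+\max_{J\in\mathcal J}\Bigl(\log_2\frac{|J|}{|y-z_J|}\Bigr)_+ ,
\]
with $W=1$ if $\mathcal J$ is empty. We consider the one-sided maximal function
\[
m(x)=\sup_{a<x}\av f{[a,x]} .
\]

\begin{proposition}\label{prop_weighted}
We have $\int_\R(m'')_-\leq C\int\sqrt W\dd\mu$.
\end{proposition}

Subtracting a constant, we assume $f=0$ to the left of $I$, so that $m\geq\max\{f,0\}$. Since $m(x)=\sup_{L>0}\int_0^1f(x-Lt)\dd t$, the function $m+\|f''\|_\infty x^2/2$ is convex. By the Tarski--Seidenberg theorem, $m$ and the other functions that we derive from $f$ are semialgebraic. Such functions are smooth and monotone on each interval of a finite partition \cite{BCR}. In particular the singular part of $m''$ consists of finitely many positive point masses.

Put $U=\{m>\max\{f,0\}\}$. For $x\in U$ we call $a<x$ an \emph{anchor} of $x$ if $\av f{[a,x]}=m(x)$. The anchors of $x$ form a nonempty compact set. Let $F$ be a primitive of $f$ and $\ell_x(y)=F(x)+m(x)(y-x)$. Then $F\geq\ell_x$ on $(-\infty,x]$, with equality exactly at $x$ and at its anchors. Therefore every anchor $a$ satisfies
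\begin{equation}\label{eq_anchor}
f(a)=m(x),\qquad f'(a)\geq0 .
\end{equation}

The next lemma is a form of the nesting in Riesz's rising sun lemma.

\begin{lemma}\label{lem_nest}
Let $x<x'$ be points of $U$ with anchors $a$ and $a'$. Then $a'\notin[a,x)$.
\end{lemma}

\begin{proof}
If $a'=a$, then $\ell_x$ and $\ell_{x'}$ are both the tangent to $F$ at $a$. If $a<a'<x$, then $\ell_x-\ell_{x'}$ is nonnegative at $a$ and $x$ and nonpositive at $a'$. In both cases $\ell_x=\ell_{x'}$. Hence $F-\ell_x$ is nonnegative on $(-\infty,x']$ and vanishes at the interior point $x$. This gives $f(x)=m(x)$, contradicting $x\in U$.
\end{proof}

For $x\in U$ let $a(x)$ be the smallest anchor of $x$ and put
\[
L(x)=x-a(x),\qquad w(x)=\frac{m(x)-f(x)}{L(x)}>0 .
\]
The function $y\mapsto\av f{[a(x),y]}$ touches $m$ from below at $x$. Differentiating it twice shows that at all but finitely many points of $U$
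\begin{equation}\label{eq_touch}
m'=-w,\qquad m''\geq\frac{f'+2w}L .
\end{equation}

Fix $J\in\mathcal J$ and write $z=z_J$. On $J$ we have $m>f$, and $m$ is nonincreasing there by \eqref{eq_touch}. So $J\cap U$ is empty or an interval with left endpoint $z$. On $J\cap U$ we use the notation
\[
\alpha(x)=f'(a(x)),\qquad\beta(x)=-f'(x)>0 .
\]
The following differential equation is essentially \cite[Lemma~2.2]{We}.

\begin{lemma}\label{lem_ode}
On $J\cap U$ the function $a$ is strictly decreasing and right continuous, and $a<z$. At a jump $x$ of $a$, the limit $a(x-)$ is also an anchor of $x$. Away from finitely many points we have $\alpha>0$ and
\begin{equation}\label{eq_ode}
L'=1+\frac w\alpha,\qquad Lw'=\beta-2w-\frac{w^2}\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is strictly decreasing on $J$, the identity in \eqref{eq_anchor} forces all anchors to lie to the left of $z$. By Lemma~\ref{lem_nest}, if $x<x'$ lie in $J\cap U$, then every anchor of $x'$ is smaller than every anchor of $x$. Limits of anchors are anchors, which gives the first two claims. Differentiating $f(a(x))=m(x)$ gives $\alpha a'=-w<0$. Hence $\alpha>0$, and the formula for $L'$ follows. Differentiating $Lw=m-f$ gives $Lw'=\beta-w-wL'$.
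\end{proof}

Let $J^0=\{x\in J\cap U:L(x)<|J|\}$, which is an open interval or empty. For a jump $x\in J^0$ of $a$, let $\zeta_x$ be the largest zero of $f'$ in $(-\infty,a(x-)]$ and put $T_x=(\zeta_x,a(x-))$. Since $f(a(x))=f(a(x-))$, Rolle's theorem gives $\zeta_x>a(x)$. By \eqref{eq_anchor} we have $f'>0$ on $T_x$, and
\begin{equation}\label{eq_Tx}
\alpha(x-)\leq\mu(T_x).
\end{equation}

\begin{lemma}\label{lem_disjoint}
As $J$ ranges over $\mathcal J$ and $x$ over the jumps of $a$ in $J^0$, the sets $a(J^0)$ and $T_x$ are pairwise disjoint.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_nest}, no point is an anchor of two different points of $U$. So the sets $a(J^0)$ are disjoint.

We claim that $T_x$ contains no anchor. Suppose $y\in T_x$ is an anchor of $x'\in U$. Then $m(x')=f(y)<f(a(x-))=m(x)$, so $x'\neq x$. Since $y\in[a(x),x)$, Lemma~\ref{lem_nest} excludes $x'>x$. Thus $x'<x$, and the same lemma gives $a(x-)\notin[y,x')$, that is, $x'\leq a(x-)$. But then $f$ increases on $[y,x']$ and $m(x')=f(y)<f(x')$, which is impossible.

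Finally, two intervals $T_x$ and $T_{x'}$ which meet have the same left endpoint. Their right endpoints are anchors, so by the claim these agree too. Hence $x=x'$.
\end{proof}

Let $S_J$ be the union of $a(J^0)$ and the intervals $T_x$ with $x\in J^0$.

\begin{proposition}\label{prop_single}
For every $J\in\mathcal J$ we have
\[
\int_{J^0}(w')_+\lesssim\int_J\sqrt W\dd\mu+\int_{S_J}\sqrt W\dd\mu .
\]
\end{proposition}

\begin{proof}
\emph{The threshold.} For $i\geq0$ put
\[
b_i=\mu([z,z+2^{-i}|J|]),\qquad\theta_i=\frac{b_i}{\sqrt{i+1}} .
\]
Summing in $i$ under the integral sign gives
\begin{equation}\label{eq_thetasum}
\sum_{i\geq0}\theta_i\leq2\int_J\sqrt W\dd\mu .
\end{equation}
For $x\in J^0$ define $i=i(x)$ by $2^{-i-1}|J|\leq L(x)<2^{-i}|J|$, and set $\theta(x)=\theta_{i(x)}$. This is a nondecreasing step function of $x$. Since $f'(z)=0$ and $a(x)<z<x$, we have
\begin{equation}\label{eq_basic}
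\beta(x)\leq b_{i(x)},\qquad W\geq i(x)+1\quad\text{on }[a(x),z).
\end{equation}

\emph{The equilibrium.} Let $E(\alpha,\beta)=\sqrt{\alpha^2+\alpha\beta}-\alpha$ be the nonnegative root of $E^2+2\alpha E=\alpha\beta$. By \eqref{eq_ode}, $w'$ has the sign of $E(\alpha,\beta)-w$. We have $E\leq\beta/2$ and
\[
0\leq\partial_\beta E=\frac\alpha{2(\alpha+E)}\leq\frac12,\qquad
0\leq\partial_\alpha E=\frac{\beta-2E}{2(\alpha+E)}\leq\frac\beta{2E}.
\]
Consequently, for $\beta\leq b_i$,
\begin{equation}\label{eq_lip}
\alpha\mapsto\max\{E(\alpha,\beta),\theta_i\}\quad\text{is Lipschitz with constant }\tfrac12\sqrt{i+1}.
\end{equation}
On $J^0$ define
\[
G=\max\{E(\alpha,\beta),\theta\},\qquad q=\min\{w,G\}.
\]
Then $0\leq q\leq\mu(J)$. Wherever $w'>0$ we have $w<G$ and hence $q'=w'$. Let $V^\pm$ be the positive and negative variation of $q$ on a compact subinterval of $J^0$. On that subinterval
\begin{equation}\label{eq_V}
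\int(w')_+\leq V^+\leq V^-+\mu(J).
\end{equation}
It remains to bound $V^-$.

\emph{Between the jumps.} Where $w<G$, the function $q=w$ decreases only if $E<w<\theta$. There \eqref{eq_ode} gives
\[
-w'\leq\frac{w(2+w/\alpha)}L\leq2\theta\,\frac{L'}L .
\]
Almost everywhere on $\{w\geq G\}$ we have $q'=G'$. By \eqref{eq_basic} and \eqref{eq_lip} we conclude that almost everywhere
\begin{equation}\label{eq_smooth}
(q')_-\leq2\theta\,\frac{L'}L+\frac12|f''|+\frac12\sqrt{W(a)}\,|f''(a)|\,|a'| .
\end{equation}

\emph{At the jumps.} At points where $a$ is continuous, $q$ can only jump upward. Let $x$ be a jump of $a$ and $i=i(x)$. Since $E(0,\beta)=0$ and $\theta(x-)\leq\theta_i$, it follows from \eqref{eq_lip} that
\[
q(x-)\leq\min\{w(x-),\theta_i\}+\tfrac12\sqrt{i+1}\,\alpha(x-).
\]
Since $Lw$ is continuous,
\[
q(x)\geq\min\{w(x),\theta_i\}\geq\frac{L(x-)}{L(x)}\min\{w(x-),\theta_i\}.
\]
Subtracting and using \eqref{eq_Tx} and \eqref{eq_basic} we obtain
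\begin{equation}\label{eq_jump}
q(x-)-q(x)\leq\theta_i\,\frac{L(x)-L(x-)}{L(x)}+\frac12\int_{T_x}\sqrt W\dd\mu .
\end{equation}

\emph{Summation.} On $\{x:i(x)=i\}$ we have $L\geq2^{-i-1}|J|$, and the total increase of $L$ there, jumps included, is at most $2^{-i}|J|$. So the first terms of \eqref{eq_smooth} and \eqref{eq_jump} together contribute at most $4\sum_i\theta_i$. In the last term of \eqref{eq_smooth} we substitute $y=a(x)$. By Lemma~\ref{lem_disjoint} this gives
\[
V^-\leq4\sum_i\theta_i+\frac12\mu(J)+\frac12\int_{S_J}\sqrt W\dd\mu .
\]
Now apply \eqref{eq_thetasum} and \eqref{eq_V}, and exhaust $J^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_weighted}]
Almost everywhere outside $U$ we have $m''=f''$ or $m''=0$. By \eqref{eq_touch}, $m''\geq0$ almost everywhere on $U\cap\{f'\geq0\}$. On $(J\cap U)\setminus J^0$ it gives $(m'')_-\leq\mu(J)/|J|$. On $J^0$ we have $(m'')_-=(w')_+$, and Proposition~\ref{prop_single} applies. We sum over $J$, using that the intervals $J$ are disjoint and that, by Lemma~\ref{lem_disjoint}, so are the sets $S_J$.
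\end{proof}

\section{Approximation}\label{sec_approx}

For $\lambda>0$ let $\Phi_\lambda(t)=t\log^{1/2}(e+t/\lambda)$. This function is increasing and convex.

\begin{lemma}\label{lem_orlicz}
For $f$ as in Section~\ref{sec_quadratic} and every $\lambda>0$ we have
\[
\var((\M f)')\lesssim\int_I\Phi_\lambda(|f''|)+\lambda|I| .
\]
\end{lemma}

\begin{proof}
The intervals in $\mathcal J$ are disjoint subsets of $I$, so for $s>0$
\[
|\{W>1+s\}|\leq\sum_J2^{1-s}|J|\leq2^{1-s}|I| .
\]
Hence $\int_I2^{W/2}\lesssim|I|$. Distinguishing whether or not $W\leq4\log_2(e+t/\lambda)$ shows that $t\sqrt W\lesssim\Phi_\lambda(t)+\lambda2^{W/2}$. By Proposition~\ref{prop_weighted}, $\int(m'')_-$ is therefore bounded by the right hand side of the claim. The same is true of the mirror image $\tilde m(x)=\sup_{b>x}\av f{[x,b]}$.

Since $\M f=\max\{m,\tilde m\}$, the negative part of the measure $(\M f)''$ is at most $(m'')_-+(\tilde m'')_-$, and in particular it is finite. So $(\M f)'$ has limits at $\pm\infty$ in $[-\infty,\infty]$. They vanish because $\M f$ is bounded. Thus the positive and negative parts of $(\M f)''$ have the same mass.
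\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume $\lambda=\av{|f''|}I>0$. Divide $I$ into $n$ equal parts. Let $f_n$ agree with $f$ to the left of $I$, and let $f_n'$ be the piecewise linear interpolant of $f'$ on this partition. Then $f_n\to f$ uniformly on $\R$, and so $\M f_n\to\M f$ uniformly. On each part $f_n''$ is the average of $f''$, so Jensen's inequality gives $\int\Phi_\lambda(|f_n''|)\leq\int\Phi_\lambda(|f''|)=[f'']_{1/2}$. Also $\lambda|I|\leq[f'']_{1/2}$. The theorem follows from Lemma~\ref{lem_orlicz} and lower semicontinuity.
\end{proof}

\section{The remaining upper bounds}\label{sec_upper}

We call $u$ semiconvex if $u+C|x|^2$ is convex for some $C$. By Alexandrov's theorem such a function is twice differentiable almost everywhere. Its distributional Hessian is the sum of the pointwise Hessian and a positive semidefinite singular measure; see \cite[Chapter~6]{EG}.

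\begin{proof}[Proof of Theorem~\ref{thm_higher}(i)]
The function $\M f(x)=\sup_{B\ni0}\av{f(x+\cdot)}B$ is nonnegative and semiconvex. Let $x$ be a point of twice differentiability. If the supremum is attained by a ball $B$, then translating $B$ gives $D^2\M f(x)\geq\av{D^2f}B$. Otherwise $\M f(x)=f(x)$ and $D^2\M f(x)\geq D^2f(x)$, or $\M f(x)=0$ and $D^2\M f(x)\geq0$. Thus, as measures,
\[
\Delta\M f\geq-\M|\Delta f|,\qquad D^2\M f\geq-(\M|D^2f|)\,\mathrm{Id}.
\]
Let $\zeta\in C_c^\infty(2I)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $I$. A positive semidefinite matrix measure is controlled by its trace, so in both cases
\[
|\D\M f|(I)\lesssim\Bigl|\int\M f\,\Delta\zeta\Bigr|+\int_{2I}\M|\D f| .
\]
The second term is $\lesssim[\D f]_1$ by the $L\log L$ maximal inequality \cite{St}. For $p>1$ close to $1$ the first is $\lesssim\|f\|_p\lesssim\|\Delta f\|_1$, since $f$ is the Newtonian potential of $-\Delta f$.
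\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_radial}]
First let $f(x)=\phi(|x|)$ be smooth, and write $\M f(x)=m(|x|)$. Let $x=\rho e_1$. The average over $B(z,r)$ is a nonincreasing function of $|z|$, so we may take $z=(\rho-r)_+e_1$, and then we may take $r\leq\rho$. If $r<\rho/2$, dilate the ball about $x$ until it becomes $B(x/2,\rho/2)$. Every $y$ in the latter ball satisfies $y\cdot(y-x)\leq0$, so the dilation moves no point away from the origin and does not decrease the average. Hence
\begin{equation}\label{eq_dilate}
m(\rho)=\max_{1/2\leq r\leq1}\frac1{|B_r|}\int_{B_r}\phi(\rho|y|)\dd y,\qquad B_r=B((1-r)e_1,r)\subset B(0,1).
\end{equation}
In particular the relevant radii are locally bounded and $\M f$ is locally semiconvex. The eigenvalues of its pointwise Hessian are $m''$ and, if $d\geq2$, $m'/\rho$. Differentiating \eqref{eq_dilate} in $\rho$ with the optimal $r$ fixed shows that almost everywhere they are at least $-CH(x)$, where
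\[
H(x)=\int_{B(0,1)}|y|^2\,|D^2f|(|x|y)\dd y .
\]
Since $|D^2f|$ is radial,
\[
\int_{\R^d}H=\|D^2f\|_1\int_{B(0,1)}|y|^{2-d}\dd y\lesssim\|D^2f\|_1 .
\]
Because $m$ is nonincreasing, the measure $\Delta\M f$ gives nonpositive mass to $B(0,R)$ for almost every $R$. Taking the trace of $D^2\M f+CH\,\mathrm{Id}\geq0$ proves the theorem for smooth $f$.

For general $f$ with $|D^2f|(\R^d)<\infty$, let $f_n$ be mollifications of $f$ with radial nonincreasing kernels. By the Sobolev embedding $f_n\to f$ in $L^p_{\rm loc}$ for some $p>1$. Formula \eqref{eq_dilate} also holds for $f$, and gives $|\M f_n-\M f|(x)\leq2^d\av{|f_n-f|}{B(0,|x|)}$. By Hardy's inequality $\M f_n\to\M f$ in $L^1_{\rm loc}$, and lower semicontinuity applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_discrete}]
For $k\geq n$, $\M f(k)$ is the maximum of $0$ and finitely many functions $S/(k-a+1)$ with $S>0$ and $a\leq n$. So $(\M f)''(k)\geq0$ for $k>n$, and by symmetry for $k<-n$. Translating the optimal interval gives
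\[
(\M f)''(k)\geq-\M|f''|(k)\geq-\sum_l\frac{|f''(l)|}{1+|k-l|}.
\]
Summing over $|k|\leq n$ bounds the negative part by $C\log n\,\|f''\|_{\ell^1}$. The positive part has the same sum, since $\M f\to0$ at infinity.
\end{proof}

\section{Counterexamples}\label{sec_counter}

We construct the continuous examples without compact support and cut them off as follows.

\begin{lemma}\label{lem_cutoff}
Let $R_1,C_1\geq1$, and let $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,R_1)$. There is a constant $C_0$ with the following property. If $g$ is continuous, $g(x)\geq-C_1(1+|x|)$ and $\int\chi|g|\leq C_1$, then $h=\chi(g+C_0)$ is nonnegative, and for $x\in B(0,R_1)$
\[
\sup_{x\in B\subset B(0,R_1)}\av gB\leq\M h(x)-C_0\leq\M g(x).
\]
\end{lemma}

\begin{proof}
Let $R$ be large and $C_0=C_1(1+R)$. Then $0\leq h\leq g+C_0$ on $B(0,R)$, with $h=g+C_0$ on $B(0,R_1)$, and $h=0$ outside $B(0,R)$. A ball containing $x$ which is not contained in $B(0,R)$ has radius at least $R/4$. The average of $h$ over it is at most $(C_1+C_0\|\chi\|_1)/|B(0,R/4)|$, which stays bounded as $R\to\infty$. For large $R$ it is thus at most $C_0-C_1(1+R_1)\leq C_0+g(x)$.
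\end{proof}

In the proofs of Theorem~\ref{thm_higher}(ii) and (iii) it suffices to find functions supported in a fixed ball with $\|\D f\|_1\leq C$ and $\|\D f\|_\infty\leq C^N$. The normalization in the theorem follows by scaling and by dividing $N$ by a constant.

\subsection{The Hessian}

For $d=1$ the mechanism is that of \cite[Theorem~1.1]{We}. For $d\geq2$ we reproduce it by tilting a ridge until large balls centered on it are just about to become favorable. Put
\[
g_0(x)=-x_+\quad(d=1),\qquad g_0(x)=Kx_2-|x_1|\quad(d\geq2),
\]
where $K$ is the average of $|y_1|$ over the unit ball. If $d=1$ we read $Kx_2$ as $0$.

\begin{lemma}\label{lem_ridge}
Let $x_1=\rho>0$. Every ball $B\ni x$ of radius $r$ satisfies
\[
\av{g_0}B\leq Kx_2-c\min\{\rho,\rho^2/r\}.
\]
For every $r\geq\rho$ there is a ball $B\ni x$ of radius $r$, contained in $\{|y_1|\leq2r\}$, with $\av{g_0}B\geq Kx_2-C\rho^2/r$.
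\end{lemma}

\begin{proof}
For $d=1$ the first claim is immediate, and for the second take $[\rho-2r,\rho]$. Let $d\geq2$. By translation we may assume $x=\rho e_1$. For $B=B(z,r)$ we have $\av{g_0}B=Kz_2-rT(z_1/r)$, where $T(s)$ is the average of $|s+y_1|$ over the unit ball. The function $T$ is even and convex, with $T(0)=K$ and $T''(0)>0$. So $T(s)\geq K+c\min\{s^2,|s|\}$. From $x\in B$ we get $z_2\leq r-(z_1-\rho)^2/(2r)$. Thus
\[
\av{g_0}B\leq-\frac{K(z_1-\rho)^2}{2r}-c\min\Bigl\{\frac{z_1^2}r,|z_1|\Bigr\},
\]
and one of $|z_1|$ and $|z_1-\rho|$ is at least $\rho/2$. For the second claim take $z=\sqrt{r^2-\rho^2}\,e_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}(ii)]
Let $\Lambda\geq16$ be a constant to be chosen and put $\varepsilon=1/N$. Define $\Psi:[0,\infty)\to[0,1]$ by $\Psi=0$ on $[0,\Lambda^{-N}/2]$, $\Psi=1$ on $[1,\infty)$,
\[
\Psi=\Lambda^{-k}\quad\text{on }[\Lambda^{-k},\Lambda^{1-k}/2],\qquad k=1,\dots,N,
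\]
and by linear interpolation in between. Then $0\leq\Psi'\leq2$ and $\var(\Psi')\lesssim N$. Put
\[
g(x)=g_0(x)-\varepsilon\Psi(|x_1|),\qquad\rho_k=\sqrt\varepsilon\,\Lambda^{-k},\qquad\rho_k'=\sqrt\Lambda\,\rho_k .
\]

Let $x_1=\rho_k$ and let $B\ni x$ have radius $r$. If $r\leq2\Lambda^{-k}$, then $\min\{\rho_k,\rho_k^2/r\}\geq\varepsilon\Lambda^{-k}/2$. If $r>2\Lambda^{-k}$, then $\Psi(|y_1|)\geq\Lambda^{-k}$ on a fixed proportion of $B$. In both cases Lemma~\ref{lem_ridge} gives
\[
\av gB\leq Kx_2-c\varepsilon\Lambda^{-k}.
\]
If instead $x_1=\rho_k'$, the ball of radius $\Lambda^{1-k}/4$ from Lemma~\ref{lem_ridge} satisfies
\[
\av gB\geq Kx_2-C\varepsilon\Lambda^{-k}.
\]

Let $h$ be the function from Lemma~\ref{lem_cutoff} with $R_1=2$, and let $f$ be its mollification at scale $\delta=\Lambda^{-3N}$. Since $h$ is Lipschitz and $|D^2h|(\R^d)\lesssim1+\varepsilon N$, we have
\[
\|D^2f\|_1\lesssim1,\qquad\|D^2f\|_\infty\lesssim\delta^{-1},\qquad\|\M f-\M h\|_\infty\lesssim\delta .
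\]
Fix $x'\in\R^{d-1}$ with $|x'|\leq1/4$ and put $v(\rho)=\M f(\rho,x')-C_0-Kx_2$. For large $N$,
\[
v(\rho_k)\leq-c\varepsilon\Lambda^{-k},\qquad v(\rho_k')\geq-C\varepsilon\Lambda^{-k},
\]
with $c$ and $C$ independent of $\Lambda$. So for $2\leq k\leq N$ and $\Lambda>C/c$, the average slope of $v$ on $[\rho_k,\rho_k']$ is at least $-2C\sqrt{\varepsilon/\Lambda}$, while on $[\rho_k',\rho_{k-1}]$ it is at most $-(c-C/\Lambda)\sqrt\varepsilon$. Fix $\Lambda$ so large that these bounds differ by at least $c\sqrt\varepsilon/2$. Then $v'$ has variation at least $c\sqrt\varepsilon/2$ on each of the disjoint intervals $(\rho_k,\rho_{k-1})$. Summing over $k$ and integrating in $x'$ gives $|D^2\M f|(B(0,1))\gtrsim N\sqrt\varepsilon=\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Let $h_N$ be the function from Theorem~\ref{thm_higher}(ii) with $d=1$. It attains its maximum on a nondegenerate interval, because $g$ attains its maximum on $[-\Lambda^{-N}/2,0]$ and $\delta$ is much smaller than this interval.

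Starting from $f_0=0$, we construct smooth functions $f_j\geq0$ which attain their maximum on an interval. Choose $I_j=(x_j-\ell_j,x_j+\ell_j)$ on which $f_{j-1}$ equals its maximum. Choose a large $t_j$ with $\varphi(t_j)\leq4^{-j}\sqrt{\log t_j}$, and set
\[
N_j=\lfloor\log_2(t_j\ell_j)\rfloor,\qquad\tau_j=\frac{2^j}{\sqrt{N_j}},\qquad
f_j=f_{j-1}+\tau_j\ell_j\,h_{N_j}\Bigl(\frac{\cdot-x_j}{\ell_j}\Bigr).
\]
For large $t_j$ we have $N_j\geq\frac12\log t_j$ and $\tau_j\leq2^{-j}$. The second derivative of the new summand is bounded by $t_j$ and has $L^1$ norm at most $\tau_j$. The second derivatives of different summands have disjoint supports. So $f=\lim f_j$ is a compactly supported function in $W^{2,1}(\R)$ with
\[
\int|f''|\,\varphi(|f''|)\leq\sum_j\tau_j\varphi(t_j)\lesssim\sum_j2^{-j}.
\]

At points of $(-1,1)$, the supremum defining $\M h_N$ may be restricted to subintervals of $[-1,1]$. Hence on $I_j$ the function $\M f_j$ equals $\max f_{j-1}$ plus the maximal function of the new summand. This gives $\var((\M f_j)')\geq c2^j$. By lower semicontinuity, $\var((\M u)')\geq c2^{j-1}$ for all $u$ in a uniform neighborhood of $f_j$. Choosing the later $t_i$ large enough keeps $f$ in this neighborhood for every $j$.
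\end{proof}

\subsection{The Laplacian}

Let $d\geq2$. Put $\Gamma(x)=|x|^{2-d}$ if $d\geq3$ and $\Gamma(x)=-\log|x|$ if $d=2$, and write $\Gamma(t)$ for its value on $|x|=t$. Our example is the potential of a Cantor measure. Splitting a mass into two leaves $\|\Delta f\|_1$ unchanged, but we show that every splitting creates new mass in $\Delta\M f$.

Let $\Lambda$ be large. We call $F$ \emph{admissible} if, for some $k\geq0$,
\[
F=\Gamma*\nu_0+\sum_{j=1}^k\int\bigl(\Gamma(\cdot-y)-\Gamma(y)\bigr)\dd\nu_j(y),
\]
where $\nu_0$ is a probability measure giving mass $1/2$ to each of the balls $B(\pm e_1,2/\Lambda)$, and $\nu_j$ is a positive measure of mass $2^{j-1}$ on $\{\Lambda^j\leq|y|\leq3\Lambda^j\}$. The model case is $F_0=\frac12\Gamma(\cdot-e_1)+\frac12\Gamma(\cdot+e_1)$. Write $B_0$ for the open ball of radius $1/2$ about the origin.

\begin{lemma}\label{lem_local}
There is an $R_0$ such that, for large $\Lambda$ and admissible $F$, the supremum defining $\M F$ on $B_0$ can be restricted to radii at most $R_0$. Moreover $\sup_{B_0}|\M F-\M F_0|\lesssim1/\Lambda$.
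\end{lemma}

\begin{proof}
For fixed $R$ and large $\Lambda$, the sum over $j\geq1$ is $O_R(1/\Lambda)$ on $B(0,R)$. The difference $\Gamma*\nu_0-F_0$ is $O_R(1/\Lambda)$ in $L^1(B(0,R))$ and uniformly on $B(0,3/4)$. Thus the second claim follows from the first. We also see that $F>\Gamma(3)$ on $B_0$. It therefore suffices to show that $\av FB\leq\Gamma(3)$ for every ball $B$ of radius $r\geq R_0$ which meets $B_0$.

For every $y$ we have $\av{\Gamma(\cdot-y)}B\leq\av\Gamma{B(0,r)}$. If $|y|\geq8r$, then $B\subset B(0,|y|/2)$. For $d\geq3$ these two facts give
\[
\av FB\lesssim r^{2-d}+\sum_{j\geq1}2^j\Lambda^{-j(d-2)},
\]
which is small. For $d=2$ they give $\av{\Gamma*\nu_0}B\leq\frac12-\log r$ and
\[
\av{\Gamma(\cdot-y)}B-\Gamma(y)\leq C\min\{1,r/|y|\}-(\log(r/|y|))_+ .
\]
Let $i\geq0$ be minimal with $r\leq\Lambda^{i+1/2}$. If $i=0$, then $\av FB\leq C-\log R_0$. If $i\geq1$, the measures $\nu_j$ with $j<i$ have total mass $2^{\min\{i-1,k\}}$ and contribute at most $C-\frac12\log\Lambda$ per unit mass. Those with $j\geq i$ are present only if $k\geq i$, and contribute at most $C2^i$ in total. In both cases $\av FB\leq\Gamma(3)$ if $R_0$ and $\Lambda$ are large.
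\end{proof}

\begin{lemma}\label{lem_kink}
The function $\M F_0$ is continuous on $B_0$ and is not differentiable at $0$.
\end{lemma}

\begin{proof}
Continuity follows from the bound on the radii and the continuity of $F_0$ near $B_0$. Let $A(z,r)=\av{F_0}{B(z,r)}$, which is a $C^1$ function for $r>0$. For small $t>0$ the mean value property gives $A(te_1,t)=F_0(te_1)>F_0(0)$. So $\M F_0(0)>F_0(0)$, and $\M F_0(0)=A(z,r)$ for some ball $B(z,r)\ni0$ with $r>0$.

Suppose $\M F_0$ is differentiable at $0$. Its gradient there vanishes, because it is even. Translating the ball shows $\nabla_zA=0$. Dilating it about $0$ shows $z\cdot\nabla_zA+r\partial_rA=0$, so $\partial_rA=0$. The average of $\Gamma(\cdot-y)$ over $B(z,r)$ has negative derivative in $r$ for $r>|z-y|$, and equals $\Gamma(z-y)$ otherwise. Hence neither of $\pm e_1$ lies in the interior of the ball. Consequently $A(z,r)=F_0(z)$ and $\nabla F_0(z)=\nabla_zA=0$. The only critical point of $F_0$ is $0$. We obtain $\M F_0(0)=F_0(0)$, a contradiction.
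\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}(iii)]
By Lemma~\ref{lem_kink} and Weyl's lemma, there is a $\zeta\in C_c^\infty(B_0)$ with $|\zeta|\leq1$ and $\int\M F_0\,\Delta\zeta=2c_0>0$. By Lemma~\ref{lem_local} we can fix $\Lambda$ so large that
\begin{equation}\label{eq_node}
|\Delta\M F|(B_0)\geq c_0\qquad\text{for every admissible }F.
\end{equation}

Give mass $2^{-N}$ to each of the points $\sum_{i=0}^{N-1}\pm\Lambda^{-i}e_1$ and mollify at scale $\Lambda^{-N}$. Let $P$ be the convolution of the resulting density with $\Gamma$. For $0\leq k<N$, consider any of the $2^k$ partial sums $p=\sum_{i<k}\pm\Lambda^{-i}e_1$. Group the masses by the first index below $k$, if any, at which their signs differ from those of $p$. This shows that
\[
P(p+\Lambda^{-k}x)=2^{-k}\Lambda^{k(d-2)}F(x)+\text{constant}
\]
with $F$ admissible. By \eqref{eq_node}, $|\Delta\M P|(p+\Lambda^{-k}B_0)\geq2^{-k}c_0$. The balls $p+\Lambda^{-k}B_0$ are pairwise disjoint, so their union has $|\Delta\M P|$-measure at least $c_0N$.

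Apply Lemma~\ref{lem_cutoff} to $P$ with $R_1=2R_0+3$ and call the resulting function $f$. By Lemma~\ref{lem_local}, $\M f=C_0+\M P$ on all these balls. Finally $\|\Delta f\|_1\lesssim1$ and $\|\Delta f\|_\infty\lesssim\Lambda^{Nd}$.
\end{proof}

\subsection{The integers}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_discrete}]
For $f(k)=(n-|k|)_+$ we have $\|f''\|_{\ell^1}=4$. For $1\leq k\leq n$ it suffices to consider the intervals $[-j,k]$ with $0\leq j\leq k$. Hence $\M f(k)=n-v(k)$, where
\[
v(k)=\min_{j\geq0}u(k,j),\qquad
u(k,j)=\frac1{k+j+1}\sum_{i=-j}^k|i|=\frac{k-j}2+\frac{j(j+1)}{k+j+1}.
\]
The minimum is attained at $j_k=\lfloor v(k)\rfloor$, since this value minimizes $\sum_{i=-j}^k(|i|-v(k))$. The function $v$ is nondecreasing, and
\[
\lim_{k\to\infty}\frac{v(k)}k=\min_{t\geq0}\frac{1+t^2}{2(1+t)}=\sqrt2-1 .
\]
Thus $\sum_{K\leq k<2K}(j_{k+1}-j_{k-1})=2(\sqrt2-1)K+o(K)$. For large $K$, at least $K/10$ values of $k\in[K,2K)$ therefore satisfy $j_{k-1}=j_k=j_{k+1}=:j$. For these, if $2K\leq n$,
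\[
-(\M f)''(k)=\frac{2j(j+1)}{(k+j)(k+j+1)(k+j+2)}\gtrsim\frac1K .
\]
Summing over dyadic $K$ gives $\|(\M f)''\|_{\ell^1}\gtrsim\log n$.
\end{proof}

\end{document}
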